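\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\title{Rational points on moduli spaces of sheaves\\ on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \C {\mathbb C}
\newcommand \F {\mathbb F}
\newcommand \Q {\mathbb Q}
\newcommand \Z {\mathbb Z}
\newcommand \E {\mathcal E}
\renewcommand \O {\mathcal O}
\renewcommand \P {\mathbb P}

\DeclareMathOperator \Br {Br}
\DeclareMathOperator \Pic {Pic}
\DeclareMathOperator \ind {ind}
\DeclareMathOperator \dv {div}
\DeclareMathOperator \Hom {Hom}
\DeclareMathOperator \Ext {Ext}
\DeclareMathOperator \Spec {Spec}

\newtheorem {thm} {Theorem}
\newtheorem {lem} [thm] {Lemma}
\newtheorem {prop} [thm] {Proposition}
\theoremstyle{definition}
\newtheorem* {question*} {Question}
\renewcommand \labelenumi {(\alph{enumi})}

\begin{document}

\maketitle

\begin{abstract}
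\noindent
We determine which moduli spaces of stable sheaves on the generic K3 surface of genus $g\ge3$ carry a universal sheaf and, in positive rank and for large $c_2$, which have a rational point. These are the K3 analogues of the Mestrano--Ramanan theorem and of the numerical part of the strong Franchetta theorem. We also compute the index of every fine moduli space of sheaves on a K3 surface over a field of characteristic zero.
\end{abstract}

\section{Introduction}

Let $K$ be the function field of the moduli space of primitively polarized complex K3 surfaces of genus $g\ge3$, and let $S_g$ be the generic K3 surface over $K$. We study the following question.

\begin{question*}
Which moduli spaces of stable sheaves on $S_g$ have a $K$-rational point, and which carry a universal sheaf?
\end{question*}

For line bundles on the generic curve $C$ of genus $g$, both answers are classical. By the strong Franchetta theorem of Mestrano \cite{mestrano} and Kouvidakis \cite{kouvidakis}, $\Pic^e_C$ has a rational point exactly when $2g-2$ divides $e$. Mestrano and Ramanan \cite{mr} showed that it carries a Poincar\'e bundle exactly when $e-g+1$ is prime to $2g-2$.

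O'Grady \cite{ogrady} proposed a Franchetta conjecture for zero-cycles on $S_g$, which Pavic, Shen, and Yin \cite{psy} and others have proved in low genus. The period and index of $S_g$ were recently determined in \cite{pi}. Recall that the \emph{index} of a variety is the least positive degree of a zero-cycle on it. The index of $S_g$ bears on our question in rank 1, where the moduli spaces are Hilbert schemes of points.

In other ranks a rational point may represent only a \emph{twisted} sheaf, and the twist is not known in advance. Hassett and Tschinkel \cite[\S1.5]{ht} gave an example of this over $\mathbb R$, and proved that derived equivalent K3 surfaces have the same index. Frei \cite{frei} showed that over a finite field, the number of points on a smooth projective moduli space of sheaves on a given K3 surface depends only on its dimension. On the other hand, Addington, Antieau, Frei, and Honigs \cite{aafh} found a K3 surface of degree 2 and index 2 over $\Q$ with two 4-dimensional moduli spaces, one having rational points and the other having no zero-cycle of degree 1.
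\bigskip

Let $h$ be the ample generator of the geometric Picard group of $S_g$, so $h^2=2g-2$. Let $v=(r,ah,s)$ be a primitive Mukai vector with $r>0$, or with $r=0$ and $a>0$, and suppose that
\[ n := a^2(g-1)-rs+1 \]
is positive. Then the moduli space $M(v)$ of stable sheaves on $S_g$ is a smooth projective $K$-variety of dimension $2n$ \cite{mukai,yoshioka}.

\begin{thm} \label{points_thm}
If $M(v)$ has a rational point, or even a zero-cycle of degree $1$, then the following hold.
\begin{enumerate}
\item If $r$ or $s$ is odd, then $n$ is divisible by $8$ when $g$ is odd, and by $2$ when $g$ is even.
\item If $r$ and $s$ are even, then $8$ divides $g$ or $n$.
\item One of the numbers $g$, $n$, and $\gcd(r,s,g-1)$ is divisible by $3$.
\end{enumerate}
Conversely, given $g$, $r>0$, and $a$, there is an $s_0$ such that $M(v)$ has a rational point whenever $s\le s_0$ and these conditions hold.
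\end{thm}

\noindent For example, $M(0,h,0)$ compactifies $\Pic^{g-1}$ of the curves in $|h|$, and it has no rational point unless $g$ is $0$ or $16$ modulo $24$. We do not determine $s_0$, and we do not prove the existence of rational points in rank 0.

\begin{thm} \label{universal_thm}
There is a universal sheaf on $S_g\times M(v)$ if and only if $\gcd(r,s,2g-2)=1$ and $\gcd(12,g+1,n)$ divides $a$.
\end{thm}

Both theorems rest on an analysis of twisted sheaves that is valid over any field $k$ of characteristic zero. For a K3 surface $S$ over $k$ and a Galois-invariant Mukai vector $v=(r,c,s)$, let $\dv(v)$ be the greatest common divisor of $r$, $s$, and the numbers $c\cdot u$, where $u$ runs over the Galois-invariant divisor classes. We call the moduli space \emph{fine} if $\dv(v)=1$. This guarantees a universal sheaf over $\bar k$, though not over $k$. For fine moduli spaces we can settle the existence of zero-cycles in every rank and dimension:

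\begin{thm} \label{index_thm}
Let $S$ be a K3 surface over a field of characteristic zero, and let $M$ be a moduli space of semi-stable sheaves on $S$, all geometrically stable, of dimension $2n>0$. If $M$ is fine, then
\[ \ind(M)=\frac{\ind(S)}{\gcd(\ind(S),n)}. \]
\end{thm}

\noindent For $n=1$ this is a form of Hassett and Tschinkel's theorem. The example of \cite{aafh} shows that fineness cannot be dropped.

In \S\ref{twisted_sec} we study the Mukai vectors of twisted sheaves. In \S\ref{fine_sec} we turn a virtual twisted sheaf into a zero-cycle using Markman's formula for the diagonal, and in \S\ref{points_sec} we turn it into a rational point when $c_2$ is large. In \S\ref{generic_sec} we treat $S_g$. The delicate part is condition (b) of Theorem~\ref{points_thm}, where the Mukai vector need not determine the twist. There we specialize to K3 surfaces containing three or five conics without points, whose Brauer classes rule out every twist at once.

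\paragraph{Conventions}
All fields have characteristic zero, and stability is Gieseker stability unless we say otherwise. For a K3 surface $S$ over $k$, we let $\bar S=S\times_k\bar k$ and let $P\subset\Pic(\bar S)$ be the Galois-invariant part. For $v=(r,c,s)\in\Z\oplus P\oplus\Z$ we write
\[ \chi(v)=r+s,\qquad c_2(v)=\tfrac12c^2+r-s,\qquad n(v)=\tfrac12c^2-rs+1. \]
The index of $S$ divides $c_2(T_S)=24$.

For a prime $\ell$, a subscript $\ell$ denotes the $\ell$-primary part of a positive integer or a Brauer class. A field is \emph{$\ell$-special} if its absolute Galois group is a pro-$\ell$ group. Every field has an $\ell$-special extension that is a union of finite extensions of degree prime to $\ell$, and passing to it replaces the index of a variety by its $\ell$-primary part.

\section{Mukai vectors of twisted sheaves} \label{twisted_sec}

Let $S$ be a K3 surface over $k$, and let $\beta\in\Br(k)$. By a $\beta$-twisted sheaf we mean a coherent sheaf on $S$ twisted by the pullback of $\beta$. It gives an ordinary sheaf on $\bar S$ whose isomorphism class is Galois-invariant, so it has a Mukai vector. Let
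\[ N_\beta=N_\beta(S)\subset\Z\oplus P\oplus\Z \]
be the subgroup generated by these vectors.

Conversely, a simple sheaf on $\bar S$ whose isomorphism class is Galois-invariant descends to a $\beta$-twisted sheaf for a unique $\beta$. Thus if a moduli space of geometrically stable sheaves with Mukai vector $v$ has a $k$-point, then $v\in N_\beta$ for some $\beta$. For line bundles we get the usual obstruction map
\[ \alpha\colon P\to\Br(k), \]
whose kernel is $\Pic(S)$ and whose image is the finite group
\[ A:=\ker(\Br(k)\to\Br(S)). \]

Twists add under tensor products, and the dimensions of $\beta$-twisted vector spaces are the multiples of $\ind(\beta)$. Let $N_{\beta,\ell}$ be the group of vectors having a multiple prime to $\ell$ in $N_\beta$. Tensoring with twisted vector spaces shows that it depends only on $\beta_\ell$, so
\begin{equation} \label{local_global}
N_\beta=\bigcap_\ell N_{\beta_\ell,\ell}.
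\end{equation}

The first part of the next lemma is standard; compare \cite[\S4.6]{hl} and \cite[\S3]{aafh}.

\begin{lem} \label{relations}
If $v=(r,c,s)\in N_\beta$, then $\ind(\beta)$ divides $\chi(v)$, and $r\beta=\alpha(c)$. For $u\in P$, the maps
\[ \tau_u(v)=\bigl(r,\ c+ru,\ s+c\cdot u+\tfrac12ru^2\bigr),\qquad \sigma(v)=(s,-c,r) \]
preserve $n(v)$, and carry $N_\beta$ onto $N_{\beta+\alpha(u)}$ and $N_\beta$ respectively.
\end{lem}
\begin{proof}
If $E$ is a $\beta$-twisted sheaf, then each $H^i(E)$ is a $\beta$-twisted vector space, and $\det E$ is an $r\beta$-twisted line bundle of class $c$. The map $\tau_u$ comes from tensoring with the twisted line bundle of class $u$, and its inverse is $\tau_{-u}$. The involution $\sigma$ comes from $[E]\mapsto[R\Gamma(E)\otimes\O_S]-[E]$.
\end{proof}

The first part of the following is essentially in \cite[\S1.5]{ht}.

\begin{lem} \label{untwisted}
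A vector $v=(r,c,s)$ lies in $N_0$ if and only if $\alpha(c)=0$ and $\ind(S)$ divides $c_2(v)$. It lies in $N_{0,\ell}$ if $\alpha(c)_\ell=0$ and $\ind(S)_\ell$ divides $c_2(v)$.
\end{lem}
\begin{proof}
A class in $K_0(S)$ has $c_1\in\Pic(S)$ and $c_2\in\operatorname{CH}_0(S)$. Conversely, if $L$ is a line bundle of class $c$ and $z\in K_0(S)$ is the class of a zero-cycle of degree $c_2(v)$, then $(r-1)[\O_S]+[L]-z$ has Mukai vector $v$.

For the second claim, choose $m\equiv1\pmod{\ell^3}$ that is divisible by the order of $\alpha(c)$ and by the prime-to-$\ell$ part of $24$. Then
\[ c_2(mv)=m\,c_2(v)+\tfrac12m(m-1)c^2 \]
is divisible by $\ind(S)$, so $mv\in N_0$.
\end{proof}

\begin{prop} \label{key}
Suppose that $\ell$ does not divide $\dv(v)$. Then there is an $\ell$-primary class $b_\ell\in A$ with the following properties.
\begin{enumerate}
\item If $v\in N_\beta(S_{k'})$ for some extension $k'/k$ and some $\beta\in\Br(k')$, then $\beta_\ell=b_\ell$ in $\Br(k')$, and $\ind(S_{k'})_\ell$ divides $n(v)$.
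\item If $\ind(S)_\ell$ divides $n(v)$, then $v\in N_{b_\ell,\ell}$.
\end{enumerate}
\end{prop}
\begin{proof}
We simplify $v$ using the maps of Lemma~\ref{relations}. If $\ell$ divides $r$ and $s$, then there is a $u\in P$ with $\ell\nmid c\cdot u$, and applying $\tau_u$ makes $s$ prime to $\ell$. Applying $\sigma$ if necessary, we can make $r$ prime to $\ell$. Finally $\tau_{jc}$ multiplies $c$ by $1+jr$, which can be made divisible by any given power of $\ell$. Thus a composition $\theta$ of these maps takes $v$ to a vector $v'=(r',c',s')$ with
\[ \ell\nmid r',\qquad c'\in\ell^2P,\qquad \alpha(c')_\ell=0. \]
There is a class $\delta\in A$ such that $\theta$ carries $N_\beta$ onto $N_{\beta+\delta}$, over $k$ and over every extension. We set $b_\ell=-\delta_\ell$.

We have
\[ n(v)=n(v')=r'c_2(v')+(1-r'^2)+\tfrac12(1-r')c'^2. \]
Because units square to $1$ modulo $8$ and modulo $3$, the last two terms are divisible by $24_\ell$. So a divisor of $24_\ell$ divides $n(v)$ if and only if it divides $c_2(v')$. Now (b) follows from Lemma~\ref{untwisted}.

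In the situation of (a), Lemma~\ref{relations} gives $r'(\beta+\delta)=\alpha(c')$, so $(\beta+\delta)_\ell=0$. We can therefore split $\beta+\delta$ by an extension of degree prime to $\ell$, which does not change $\ind(S_{k'})_\ell$. Then $v'\in N_0$, and Lemma~\ref{untwisted} applies again.
\end{proof}

\section{Fine moduli spaces} \label{fine_sec}

In this section $M$ is as in Theorem~\ref{index_thm}, with Mukai vector $v=(r,c,s)$. It is smooth, projective, and geometrically connected, and $n=n(v)$.

Because $\dv(v)=1$, Proposition~\ref{key} applies to every prime. Let $b=\sum_\ell b_\ell\in A$. The obstruction to a universal sheaf is a class in $\Br(M)\subset\Br(k(M))$, and by applying Proposition~\ref{key}(a) to the generic sheaf we see that it is the pullback of $b$. Thus there is a $b$-twisted universal sheaf $\E$ on $S\times M$.

\subsection{Proof of Theorem~\ref*{index_thm}}

We will use Markman's theorem \cite[Thm.~1]{markman}, which says that on $\bar M\times\bar M$ the class of the diagonal is
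\[ c_{2n}\bigl(-R\pi_{13,*}(\pi_{12}^*\E^\vee\otimes\pi_{23}^*\E)\bigr). \]
Here $\pi_{ij}$ are the projections from $\bar M\times\bar S\times\bar M$, and all operations are taken in K-theory.

\begin{prop} \label{zero_cycle}
The space $M$ has a zero-cycle of degree $1$ if and only if $\ind(S)$ divides $n$.
\end{prop}
\begin{proof}
If $M$ has a zero-cycle of degree 1, then for every $\ell$ it has a point over an extension of degree prime to $\ell$, so $\ind(S)_\ell$ divides $n$ by Proposition~\ref{key}(a).

Conversely, suppose that $\ind(S)$ divides $n$. By Proposition~\ref{key}(b) and \eqref{local_global}, there is a virtual $b$-twisted sheaf $x$ with Mukai vector $v$. The twists cancel in
\[ y:=-R\pi_{M,*}(\pi_S^*x^\vee\otimes\E)\in K_0(M), \]
so $c_{2n}(y)$ is a zero-cycle on $M$. We compute its degree over $\bar k$. By Grothendieck--Riemann--Roch, the degree depends only on the Mukai vector of $x$, so we may replace $x$ with a stable sheaf $E$ parametrized by $\bar M$. Restricting Markman's formula to $\{[E]\}\times\bar M$, we find that the degree is 1.
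\end{proof}

The proposition applies over every extension of $k$, since $M$ remains fine. To prove the theorem we may assume that $k$ is $\ell$-special. Let $e=\ind(S)/\gcd(\ind(S),n)$.

If $M$ has a point over a finite extension $k'$, then $\ind(S_{k'})$ divides $n$, so $\ind(S)$ divides $n[k':k]$. Thus $e$ divides $\ind(M)$.

On the other hand, all closed points of $S$ have $\ell$-power degree, so one of them has degree $\ind(S)$. Its residue field is a tower of extensions of degree $\ell$, hence contains a subfield $k'$ of degree $e$. Then $\ind(S_{k'})$ divides $n$, so $M_{k'}$ has a zero-cycle of degree 1, so $\ind(M)$ divides $e$. \qed

\subsection{Universal sheaves}

\begin{prop} \label{universal_prop}
The kernel of $\Br(k)\to\Br(M)$ is $nA$. If $r$ or $s$ is odd, then there is a universal sheaf on $S\times M$ if and only if $\alpha(c)\in nA$.
\end{prop}
\begin{proof}
Over $k(M)$, the surface $S$ has a zero-cycle of degree $n$ by Proposition~\ref{zero_cycle}. The classes in $A$ vanish at its points, so $nA$ vanishes in $\Br(k(M))$ by corestriction.

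For the other inclusion, let $k'$ be the function field of the Hilbert scheme $S^{[n]}$. Then $M_{k'}$ has a zero-cycle of degree 1, so a class that vanishes in $\Br(M)$ vanishes in $\Br(k')$, hence in $\Br(S^{[n]})$. It is therefore the obstruction attached to a Galois-invariant class in $\Pic(\bar S^{[n]})$. By Fogarty \cite{fogarty}, the invariant classes are generated by the determinant of the tautological bundle $\O^{[n]}$, whose obstruction is zero, and the symmetrizations of classes $u\in P$, whose obstructions are $n\alpha(u)$.

It remains to show that $b$ vanishes in $\Br(k(M))$ if and only if $\alpha(c)$ does. We work over $k(M)$, where $v\in N_b$. By Lemma~\ref{relations} we have $rb=\alpha(c)$, which gives one direction.

Suppose that $\alpha(c)=0$. Then $b$ is killed by $r$ and by $r+s$, so we need only consider a prime $\ell$ dividing both $r$ and $s$, which is odd by hypothesis. Choose $u\in P$ with $\ell\nmid c\cdot u$. Then $\chi(\tau_uv)$ is prime to $\ell$, so $b_\ell=-\alpha(u)_\ell$. But the line bundles of class $u+c$ and $u-c$ are both twisted by $\alpha(u)$, and their Euler characteristics differ by $2c\cdot u$, so $\alpha(u)_\ell=0$.
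\end{proof}

\section{From virtual sheaves to rational points} \label{points_sec}

Let $S$ be a K3 surface over $k$ with an ample line bundle $H$. We adapt the familiar method of modifying a sheaf at many points and then deforming it; compare Gieseker and Li \cite{gl} or \cite[Ch.~9]{hl}.

\begin{prop} \label{existence}
Given $\beta\in\Br(k)$, $r>0$, and $c\in P$, there is an $s_0$ such that if $v=(r,c,s)\in N_\beta$ and $s\le s_0$, then the moduli space $M_H(v)$ of semi-stable sheaves has a $k$-point.
\end{prop}
\begin{proof}
Let $I\subset\Z$ be the subgroup generated by the Euler characteristics of 0-dimensional $\beta$-twisted sheaves. It is non-zero, so it is enough to treat one residue class of $s$ modulo $I$. Fix a virtual twisted sheaf $x$ whose Mukai vector $(r,c,s)$ has $s$ in that class.

First we find a twisted vector bundle $E$ that agrees with $x$ modulo 0-dimensional sheaves. At the generic point of any subvariety, twisted sheaves are modules over a central simple algebra, so they are sums of copies of one simple object. Since $r>0$, there is a torsion-free twisted sheaf $E$ that agrees with $x$ at the generic point of $S$. Modulo 0-dimensional sheaves, $x-[E]$ is then an integer combination of classes $e_D$, where $D$ is an integral curve and $e_D$ is the class of a twisted sheaf on $D$ that is generically simple. We can subtract $e_D$ from $[E]$ by passing to a subsheaf, and we can add a positive multiple of $e_D$ by passing to $E(D)$. After finitely many such steps, we take the double dual.

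Next we modify $E$. Choose closed points $y_1,\dotsc,y_m$ such that the Euler characteristics of the simple twisted sheaves at these points generate $I$. Choose a smooth curve $C$ in a multiple of $|H|$ that avoids them; it has genus at least 2. Consider the finite-dimensional space $\Hom(E,E(C))_0$ of traceless maps. A non-zero element of it is not a scalar at a general point, so it does not preserve a general hyperplane in the fiber there.

Closed points whose residue field splits $\beta$ are Zariski dense in $S$. Indeed, if $k'/k$ is a finite splitting field, we can take the preimages under a finite map $S\to\P^2$ of the points with residue field $k'$. At such a point the fiber of $E$ has a dense set of rational hyperplanes. So we can choose finitely many such points, away from $C$ and the $y_i$, and a hyperplane at each, so that no non-zero element of $\Hom(E,E(C))_0$ preserves them all. Let $E'\subset E$ be the subsheaf defined by these hyperplanes.

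Every large element of $I$ is a non-negative combination of the chosen generators. So for every $s\ll0$ in our residue class, there is a twisted subsheaf of $E'$ with Mukai vector $v$ that agrees with $E'$ away from the $y_i$. Let $E''$ be the resulting sheaf on $\bar S$. A map $E''\to E''(C)$ extends to the double duals and preserves the chosen hyperplanes, so
\[ \Hom(E'',E''(C))_0=0. \]
In particular $E''$ is simple. By Serre duality $\Ext^2(E'',E''(-C))_0=0$, so
\[ \Ext^1(E'',E'')_0\to H^1(\mathcal End_0(E''|_{\bar C})) \]
is surjective.

The algebraic space of simple sheaves on $S$ \cite[Thm.~7.4]{ak} is smooth \cite[Thm.~0.1]{mukai}, and $E''$ gives a $k$-point of it. By the surjectivity above, the deformations of $E''$ restrict to a complete family of bundles on $\bar C$ with fixed determinant. A general member of such a family is stable, so a general deformation of $E''$ is slope stable. By \cite[Thm.~6.3]{lmb}, our $k$-point lifts to a smooth connected chart, and we have just seen that this chart maps rationally to the projective scheme $M_H(v)$. The Lang--Nishimura lemma now gives a $k$-point of $M_H(v)$.
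\end{proof}

\section{The generic K3 surface} \label{generic_sec}

In \S\ref{specialization_sec} we explain how to test $S_g$ against a particular K3 surface. In \S\ref{index_sec} we recover its period and index, and in \S\ref{even_sec} we give the examples behind condition (b). We assemble the proofs in \S\ref{proofs_sec}. Throughout we write $d=g-1$.

\subsection{Specialization} \label{specialization_sec}

By a \emph{test surface} we mean a K3 surface $T$ over a field $F\supset\C$, together with a Galois-invariant class $h\in\Pic(\bar T)$ that is primitive and nef and satisfies $h^2=2d$.

\begin{lem} \label{specialization}
Let $T$ be a test surface.
\begin{enumerate}
\item The index of $T$ divides that of $S_g$, and the order of $\alpha(h)$ for $T$ divides the order of $\alpha(h)$ for $S_g$.
\item Suppose that $F$ is $\ell$-special and $K'/K$ is finite of degree prime to $\ell$. If $(r,ah,s)$ lies in $N_\beta(S_{g,K'})$ for some $\beta\in\Br(K')$, then it lies in $N_{\beta'}(T)$ for some $\beta'\in\Br(F)$.
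\end{enumerate}
\end{lem}
\begin{proof}
The stack of primitively quasi-polarized K3 surfaces of degree $2d$ is smooth in characteristic zero \cite[\S2]{maulik}, and the polarized locus is irreducible and dense. Base change to $F$, lift the point given by $T$ to a smooth chart \cite[Thm.~6.3]{lmb}, and choose a Zariski dense formal arc through it. We get a smooth proper algebraic space over $F[[u]]$ with special fiber $T$, whose generic fiber is the base change of $S_g$ along an embedding $K\subset F((u))$. Part (a) follows by specializing zero-cycles and line bundles.

For (b), some factor of $K'\otimes_KF((u))$ has degree prime to $\ell$ over $F((u))$, hence has residue field $F$. After a totally ramified extension, the residue of $\beta$ vanishes, so $\beta$ comes from an Azumaya algebra over the valuation ring. Then every $\beta$-twisted sheaf extends flatly over that ring, and its restriction to $T$ has the same Mukai vector.
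\end{proof}

Given $\ell$, let $F_m$ be the union of the fields $\C((t_1^{1/e}))\dotsb((t_m^{1/e}))$ over all $e$ prime to $\ell$. Its absolute Galois group is $\Z_\ell^m$. The next lemma is an instance of the fixed point method of \cite{ry}.

\begin{lem} \label{fixed_points}
Let $(\Z/\ell)^m$ act faithfully on a complex projective K3 surface $X$, and let $T$ be the twist of $X$ over $F_m$ by the surjection $\Z_\ell^m\to(\Z/\ell)^m$. Then $\ell^{m-2}$ divides $\ind(T)$.
\end{lem}
\begin{proof}
The valuation on $\bar F_m$ has residue field $\C$, on which the Galois group acts trivially. So a point of $T$ of degree $e$ specializes to a point of $X$ whose stabilizer has index dividing $e$. The stabilizer acts faithfully on the tangent plane, so its order is at most $\ell^2$.
\end{proof}

\subsection{The period and index} \label{index_sec}

We claim no novelty for the next proposition; see \cite{pi}, where the lower bounds also come from specialization. We include a proof because we need one of the surfaces again. The device of reaching every genus by adding multiples of an elliptic fiber to the polarization appears in \cite{beauville}.

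\begin{prop} \label{period_index}
For $S_g$, the class $\alpha(h)$ has order $\gcd(12,g+1)$, and the index is $\gcd(24,2g^2-2)$.
\end{prop}
\begin{proof}
Applying Lemma~\ref{relations} to the line bundles of class $h$ and $2h$, we see that $\alpha(h)$ is killed by $d+2$ and by $2(4d+2)$, hence by $12$. The index divides $24$ and $((d+2)h)^2$, so it is not divisible by $4$ when $d$ is odd, nor by $3$ when $d\equiv2\pmod3$. These are the upper bounds. For the lower bounds we give five kinds of test surface.

Suppose that $(\Z/2)^m$ acts faithfully on a del Pezzo surface $Z$ of degree 8. The squares of the eigenvectors in $H^0(-K_Z)$ span a base-point-free system of invariant sections of $-2K_Z$. A general member defines a K3 double cover $X\to Z$ with a faithful action of $(\Z/2)^{m+1}$. We use this twice.

\smallskip\noindent
(1) For $d=2j+1$, let $Z$ be the blow-up of $\P^2$ at a point, with the action of the 2-torsion of its torus. Let $H$ and $f$ be the pullbacks of a line and a fiber of the ruling, and let $h=H+jf$. It is primitive because $h\cdot f=2$ and $4\nmid h^2$. By Lemma~\ref{fixed_points}, the twist of $X$ has even index.

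\smallskip\noindent
(2) For $d=2j$, let $Z=\P^1\times\P^1$, with a Klein four-group acting on each factor. Let $f_1$ and $f_2$ be the two elliptic pencils on $X$, and let $h=f_1+jf_2$. The twist of $X$ over $F_5$ has index divisible by 8. The two copies of $\P^1$ twist to conics, and
\[ \alpha(f_1)=(t_1,t_2),\qquad\alpha(f_2)=(t_3,t_4), \]
so $\alpha(h)$ has order 2.

\smallskip\noindent
(3) For $d=3j$, let $X\subset\P^4$ be the intersection of the cone $x_0x_1=x_2x_3$ with a general diagonal cubic. It has a faithful diagonal action of $(\Z/3)^3$, so its twist has index divisible by 3. It is a triple cover of $\P^1\times\P^1$, and again we let $h=f_1+jf_2$.

In (2) and (3) we have $h\cdot f_2=\ell$, where $\ell=2$ or $3$. If $h$ were divisible by $\ell$, then $(h/\ell)^2=2j/\ell$ would be an even integer, so $j$ and hence $f_1$ would be divisible by $\ell$. But the class of an elliptic curve on a K3 surface is primitive. Thus $h$ is primitive.

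\smallskip\noindent
(4) For $d=3j+1$, let $T$ be a smooth anticanonical divisor in $\P^1\times B$, where $B$ is a non-trivial Severi--Brauer surface. Let $f$ and $H$ be the geometric hyperplane classes of the factors, and let $h=H+jf$. It is primitive because $h\cdot f=3$ and $3\nmid h^2$, and $\alpha(h)$ has order 3.

\smallskip\noindent
(5) For $d=4j+2$, let $B$ be the Severi--Brauer threefold of a symbol of order 4, and let $C$ be the conic of twice that symbol. The class $\O(1,2)$ descends to $C\times B$, and we let $T$ be a smooth intersection of two divisors in this class. Let $h=H+jf$ as before. It is primitive because $h\cdot f=4$ and $8\nmid h^2$, and $\alpha(h)$ has order 4.
\end{proof}

\subsection{K3 surfaces with many conics} \label{even_sec}

Take $\ell=2$ and $F=F_m$. The group $V=F^\times/F^{\times2}$ has basis $t_1,\dotsc,t_m$, and
\[ \Br(F)[2]=\Lambda^2V, \]
with the quaternion algebra $(x,y)$ corresponding to $x\wedge y$. So the classes of index at most 2 are the decomposable bivectors, and the non-zero ones correspond to planes in $V$. The sum of two of them is decomposable if and only if their planes intersect non-trivially. Otherwise it has rank 4, and its support is the direct sum of the planes.

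\begin{lem} \label{conic_lem}
Let $T$ be a K3 surface over $F$, and let $R\subset T$ be a smooth curve of genus $0$ with Brauer class $\gamma$. If $(r,c,s)\in N_\beta(T)$ and $c\cdot R\equiv2\pmod4$, then $\beta+\gamma$ is a decomposable element of $\Br(F)[2]$.
\end{lem}
\begin{proof}
Restrict a virtual twisted sheaf with this Mukai vector to $R$, and tensor with the $\gamma$-twisted line bundle of degree $-1$. The result has Euler characteristic $c\cdot R$. So this number is divisible by $\ind(\beta+\gamma)$, which is a power of 2.
\end{proof}

\begin{prop} \label{even_prop}
Let $v=(r,ah,s)$ with $r$ and $s$ even and $a$ odd. Suppose that $v\in N_\beta(S_{g,K'})$ for some extension $K'/K$ of odd degree and some $\beta\in\Br(K')$. Then either $g\equiv0\pmod8$, or $g\equiv4\pmod8$ and $r\equiv s\equiv2\pmod4$.
\end{prop}
\begin{proof}
By Lemma~\ref{specialization}(b), it is enough in each of the other cases to give a test surface $T$ over some $F_m$ such that $v\in N_\beta(T)$ is impossible for every $\beta$.

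\medskip\noindent
\emph{Case 1: $g$ is odd.} Take surface (2) above. We have $r\beta=\alpha(ah)\ne0$, so $2\beta\ne0$. Thus $\beta$ and $\beta+\alpha(f_2)$ both have order at least 4, so $\chi(v)$ and $\chi(\tau_{f_2}v)$ are both divisible by 4. But they differ by $2a$.

\medskip
In the two remaining cases $c_2(v)=a^2d+r-s$ is odd. Our surfaces will have no $F$-point, hence will have even index, so Lemma~\ref{untwisted} gives $\beta\ne0$.

\medskip\noindent
\emph{Case 2: $g\equiv2\pmod4$.} Write $d=4j+1$. For $i=1,2,3$, choose a plane conic $q_i=0$ over $F_6$ with Brauer class
\[ \gamma_i=t_{2i-1}\wedge t_{2i}, \]
and let $V_i\subset V$ be the corresponding plane. After general changes of coordinates, the conics meet transversely in 12 geometric points. Let $T$ be the minimal resolution of
\[ w^2=t_7\,q_1q_2q_3 \]
over $F_7$. It has no rational point: the $q_i$ are anisotropic over the residue field $F_6$, so the $t_7$-adic valuation of the right-hand side is never divisible by 2.

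Let $H$ be the pullback of a line, let $f$ be the elliptic pencil coming from the pencil spanned by $q_1$ and $q_2$, and let $R_i\subset T$ be the ramification curve over the $i^{\text{th}}$ conic. Then
\[ H^2=2,\quad H\cdot f=4,\quad H\cdot R_i=2,\quad f\cdot R_1=f\cdot R_2=0,\quad f\cdot R_3=4. \]
The class $h=H+jf$ is nef with $h^2=2d$, and it is primitive because $h\cdot f=4$ and $4\nmid h^2$. We have $h\cdot R_i\equiv2\pmod4$, so each $\beta+\gamma_i$ is decomposable by Lemma~\ref{conic_lem}. Now
\[ (\beta+\gamma_1)+(\beta+\gamma_2)=\gamma_1+\gamma_2 \]
has rank 4, so $\beta+\gamma_1$ is non-zero and its plane lies in $V_1\oplus V_2$. In the same way it lies in $V_1\oplus V_3$, so it equals $V_1$. Thus $\beta=0$, a contradiction.

\medskip\noindent
\emph{Case 3: $g\equiv4\pmod8$, and $4$ divides $r$ or $s$.} Write $d=8j+3$. Let $T\subset\P^4$ be the surface over $F_5$ given by
\[ \sum_{i\in\Z/5}t_ix_i^2=\sum_{i\in\Z/5}x_{i-1}x_ix_{i+1}=0. \]
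It has no rational point because the quadric is anisotropic.

To see that $T$ is smooth, it is enough by Bertini's theorem to check that the cubic has isolated singularities. Let $m_i=x_{i-1}x_ix_{i+1}$. Multiplying the $i^{\text{th}}$ partial derivative by $x_i$ gives $m_{i-1}+m_i+m_{i+1}$, so at a singular point all the $m_i$ vanish. Hence two non-adjacent coordinates vanish, say $x_1=x_4=0$. The remaining equations are $x_2(x_0+x_3)=x_3(x_0+x_2)=0$, which have four solutions.

The cubic contains the planes $x_{i-1}=x_{i+1}=0$, so $T$ contains five conics $R_i$. The Brauer class $\gamma_i$ of $R_i$ corresponds to the plane $V_i\subset V$ whose non-zero elements are
\[ t_it_{i+2},\qquad t_it_{i+3},\qquad t_{i+2}t_{i+3}. \]
Let $H$ be the hyperplane class, let $f=H-R_0$ be the residual elliptic pencil, and let $h=H+2jf$. Then $h$ is ample with $h^2=2d$, and it is primitive because $h\cdot f=4$ and $4\nmid h^2$. The numbers $f\cdot R_i$ are even because $\ind(T)$ is, so $h\cdot R_i\equiv2\pmod4$. Thus each $\beta+\gamma_i$ is decomposable.

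Next, $\ind(\beta)$ divides both
\[ \chi(v)=r+s\qquad\text{and}\qquad\chi(\tau_Hv)-\chi(v)=a(6+8j)+3r. \]
If $4\mid r$ then the second number is 2 modulo 4, and otherwise the first is. So $\beta$ is decomposable, and its plane $W$ meets all five planes $V_i$.

This is impossible. Think of the products $t_it_{i+1}$ as the sides of a pentagon and the products $t_it_{i+2}$ as its diagonals. A diagonal lies in two of the $V_i$, a side lies in one, and no other non-zero vector lies in any. Since $W$ has only three non-zero elements, two of them must be diagonals, and their product must be a side or a diagonal. Then the two diagonals share a vertex $i$, so $W=V_i$. But $V_i$ meets $V_{i+1}$ trivially.
\end{proof}

\subsection{Proofs of Theorems~\ref*{points_thm} and~\ref*{universal_thm}} \label{proofs_sec}

Because $v$ is primitive, we have $\dv(v)=\gcd(r,s,2d)$. If $r$ and $s$ are even, then $a$ is odd and
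\[ n\equiv g-rs\pmod8, \]
so condition (b) of Theorem~\ref{points_thm} is equivalent to the conclusion of Proposition~\ref{even_prop}. By Proposition~\ref{period_index}, conditions (a) and (c) together say that $\ind(S_g)_\ell$ divides $n$ for each prime $\ell\nmid\dv(v)$.

\begin{proof}[Proof of Theorem~\ref*{points_thm}]
If $M(v)$ has a zero-cycle of degree 1, then for every $\ell$ it has a point over an extension of degree prime to $\ell$. The three conditions follow from Propositions~\ref{key}(a) and~\ref{even_prop}.

Conversely, suppose that they hold. When $4\mid g$, the vector $v_0=(2,h,g/2)$ has $n(v_0)=0$, so there is a unique stable sheaf on $\bar S_g$ with this Mukai vector \cite{mukai_tata,yoshioka}. It descends to a $\beta_0$-twisted sheaf for some $\beta_0\in\Br(K)$. For other $g$, set $\beta_0=0$. We will show that for each $\ell$ there is a $\beta$ in the finite group generated by $\alpha(h)$ and $\beta_0$ such that $v\in N_{\beta,\ell}$. By \eqref{local_global}, the sum of the respective $\ell$-primary parts is a class $\beta$ in the same finite group with $v\in N_\beta$. Then Proposition~\ref{existence} finishes the proof.

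If $\ell\nmid\dv(v)$, we use Proposition~\ref{key}(b). If $\ell\ge5$, then $\alpha(h)_\ell=0$ and $\ind(S_g)_\ell=1$, so $v\in N_{0,\ell}$ by Lemma~\ref{untwisted}. If $\ell=3$ divides $\dv(v)$, then $\alpha(h)_3=0$ and $3\mid c_2(v)$, so the same lemma applies.

This leaves $\ell=2$ with $r$ and $s$ even. Then $4\mid g$, so $d$ is odd and $\alpha(h)$ has odd order. Thus $N:=N_{\beta_0,2}$ is preserved by $\tau_h$ as well as by $\sigma$. It contains
\[ (\tau_h-1)v_0=(0,2h,4d)\qquad\text{and}\qquad(\tau_h-1)^2v_0=(0,0,4d), \]
hence also $(0,0,4)$, $(0,2h,0)$, and $(4,0,0)$. If $g\equiv4\pmod8$, then $r\equiv s\equiv2\pmod4$, so $v-v_0$ is a combination of these three vectors. If $g\equiv0\pmod8$, then $N$ contains $(2,h,0)$, hence
\[ (\tau_h-1)\,\sigma(2,h,0)=(0,0,-2d), \]
hence $(0,0,2)$ and $(2,0,0)$. In either case $v\in N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref*{universal_thm}]
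Over $\bar K$, a universal sheaf exists if and only if $\dv(v)=1$; see C\u ald\u araru \cite{caldararu} for $n=1$ and Mattei and Meinsma \cite{mm} for $n\ge2$. So we may assume that $\dv(v)=1$, and in particular that $r$ or $s$ is odd. By Proposition~\ref{universal_prop}, a universal sheaf exists over $K$ if and only if $a\alpha(h)$ is a multiple of $n\alpha(h)$. Since $\alpha(h)$ has order $\gcd(12,g+1)$, this says that $\gcd(12,g+1,n)$ divides $a$.
\end{proof}

\end{document}
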